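\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Lower central series and Koszul syzygies]
{Lower central series and Koszul syzygies of\\ hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of the complement of a complex
hyperplane arrangement. Using a change of rings spectral sequence,
Schenck and Suciu expressed the rank $\phi_4$ of the fourth lower
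central series quotient of $G$ in terms of the syzygies of the
Orlik--Solomon ideal. We give a short proof of their formula. Starting,
as they do, from the holonomy Lie algebra, we show that $\phi_4$ is the
nullity of one explicit linear map, whose image is spanned by the
Koszul syzygies and the multiples of the linear syzygies. The formula
is the rank--nullity theorem for this map.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{LCS ranks and syzygies}
Let $M$ be the complement of an arrangement of $n$ complex hyperplanes,
and let $G=\pi_1(M)$. Write $G_1=G$ and $G_{r+1}=[G_r,G]$ for the lower
central series (LCS), and $\phi_r$ for the rank of $G_r/G_{r+1}$. Over a
field $\k$ of characteristic $0$, the ring $A=H^*(M,\k)$ is the quotient
of an exterior algebra $E$ on $n$ generators by the Orlik--Solomon ideal
$I$, which is generated in degrees at least $2$, see \cite{OS}. Set
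\[
a_2=\dim I_2,\qquad b'_{ij}=\dim\Tor_i^E(A,\k)_j .
\]

One has $\phi_1=n$ and $\phi_2=a_2$, and a formula of Falk \cite{Fa}
amounts to $\phi_3=b'_{23}$. The main theorem of Schenck and Suciu
\cite[Theorem~4.12]{SS} gives the next rank, for every arrangement:
\begin{equation}
\label{eq:main}
\phi_4=\binom{a_2}{2}+b'_{34}-\delta_4 .
\end{equation}
Here $\delta_4$ counts the minimal Koszul syzygies among the quadrics of
$I$. Precisely, it is the dimension of the subspace of
$\Tor_2^E(A,\k)_4$ spanned by the classes of the Koszul syzygies. Our
purpose is to give a simpler proof of \eqref{eq:main}.

\subsection{Earlier work}
The proof in \cite{SS} begins with Kohno's theorem \cite{Ko} that
$\phi_r=\dim\h_r$, where $\h$ is the holonomy Lie algebra. It then has
three stages. First, the Poincar\'e--Birkhoff--Witt theorem and results
of Shelton--Yuzvinsky, Priddy, and L\"ofwall on quadratic duality relate
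the $\phi_r$ to the numbers $b_{ii}=\dim\Tor_i^A(\k,\k)_i$. Second,
$b_{44}$ is computed from the change of rings spectral sequence of
$E\to A\to\k$, by following the differentials $d_2$, $d_3$, $d_4$.
Third, $\phi_4$ is extracted from a power series identity, using the
formulas for $\phi_1$, $\phi_2$, $\phi_3$.

Later, Schenck and Suciu \cite{SS2} identified $b'_{r-1,r}$ with the
Chen rank $\theta_r=\phi_r(G/G'')$, using \cite{PS} and the
Bernstein--Gelfand--Gelfand correspondence; see also Fr\"oberg and
L\"ofwall \cite{FL}. This explains the term $b'_{34}$. To deduce
\eqref{eq:main} from it, one must still compare $\phi_4-\theta_4$ with
the Koszul syzygies.

\subsection{A single linear map}
Let $Z_3\subseteq E_1\otimes I_2$ be the space of linear syzygies on
$I_2$. We show that the dual of $\h_4$ is the kernel of the map
\begin{equation}
\label{eq:Phi}
\begin{gathered}
\Phi\colon (E_1\otimes Z_3)\oplus\Lambda^2I_2
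\longrightarrow E_2\otimes I_2,\\
\Phi(e\otimes z)=-ez,\qquad
\Phi(f\wedge g)=f\otimes g-g\otimes f .
\end{gathered}
\end{equation}
On the first summand, $\Phi$ has nullity $b'_{34}$. The second summand
adds $\binom{a_2}{2}$ to the dimension of the source and $\delta_4$ to
the rank. This gives \eqref{eq:main}.

All three stages described above are thereby removed. Beyond the
presentation $A=E/I$, the only result we quote is Kohno's theorem. As in
\cite{SS}, it serves only to pass from the group to a Lie algebra given
by generators and relations. The rest is proved below, and is valid for
any quotient of an exterior algebra by a homogeneous ideal generated in
degrees at least $2$, over any field.

\subsection{Sources of the method}
We work with the Chevalley--Eilenberg complex of $\h$. For an
arrangement, this is the $1$-minimal model of $M$ in the sense of
Sullivan \cite{Sul}, which Falk \cite{Fa} used to compute $\phi_3$.
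That is the closest precedent for our argument, and our step in weight
$3$ is essentially Falk's. Porter and Suciu \cite{PoS} make a related
computation over the integers. Lemma~\ref{lem:cocycle} is a case of the
classical fact that $H^2$ of a graded Lie algebra is dual to its space
of minimal relations, and we include the standard proof by central
extensions (cf.~\cite{CE}). In local algebra, there are analogous
formulas for the first few deviations of a ring in terms of products in
Koszul homology, see \cite{GL} and \cite{NV}. What we add is the
observation that in weight $4$ the Chevalley--Eilenberg differential is
the map $\Phi$, from which the three terms of \eqref{eq:main} can be
read off.

\section{Syzygies over the exterior algebra}
\label{sec:syz}

We first express $b'_{34}$ and $\delta_4$ in terms of linear algebra.
From now on, $\k$ is any field, $E=\Lambda(E_1)$ is the exterior algebra
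on a vector space of dimension $n$, and $A=E/I$, where $I$ is a
homogeneous ideal with $I_0=I_1=0$. Tensor products and dimensions are
taken over $\k$.

\subsection{Linear and Koszul syzygies}
Grade the free $E$-module $E\otimes I_2$ by placing $I_2$ in degree $2$.
The syzygies on $I_2$ form the kernel $Z$ of the map
$E\otimes I_2\to E$, $u\otimes f\mapsto uf$. The \emph{linear syzygies}
are the elements of
\[
Z_3=\ker(E_1\otimes I_2\to E_3).
\]
The space $Z_4\subseteq E_2\otimes I_2$ contains the span $E_1Z_3$ of
their multiples. It also contains the span of the \emph{Koszul syzygies},
\[
K=\spn\{f\otimes g-g\otimes f\mid f,g\in I_2\}.
\]

\begin{lem}
\label{lem:syz}
We have $\Tor_2^E(A,\k)_3\cong Z_3$ and
$\Tor_3^E(A,\k)_4\cong\ker(E_1\otimes Z_3\to E_1Z_3)$. Moreover,
\begin{align}
\label{eq:b34}
b'_{34}&=n\dim Z_3-\dim E_1Z_3,\\
\label{eq:delta}
\delta_4&=\dim(E_1Z_3+K)-\dim E_1Z_3 .
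\end{align}
\end{lem}

\begin{proof}
Let $\cdots\to P_2\to P_1\to E\to A$ be a minimal free resolution. Put
$N=\ker(P_1\to E)$, $N'=\ker(P_2\to P_1)$, and $\m=E_{\ge1}$. By
minimality, $N\subseteq\m P_1$ and $N'\subseteq\m P_2$, and
\[
\Tor_2^E(A,\k)=N/\m N,\qquad \Tor_3^E(A,\k)=N'/\m N'.
\]

The module $P_1$ is the direct sum of $E\otimes I_2$ and a free module
generated in degrees at least $3$. Thus $\m P_1$ vanishes below degree
$3$, and equals $E_1\otimes I_2$ in degree $3$. Hence $N$ vanishes below
degree $3$, and $N_3=Z_3$.

In turn, $P_2$ is the direct sum of $E\otimes Z_3$ and a free module
generated in degrees at least $4$. Hence $N'$ vanishes below degree $4$,
and $N'_4=\ker(E_1\otimes Z_3\to E_1Z_3)$. This gives the two
isomorphisms and \eqref{eq:b34}. Finally,
$\Tor_2^E(A,\k)_4=N_4/E_1Z_3$, and the image of $K$ in this space is
$(E_1Z_3+K)/E_1Z_3$. This gives \eqref{eq:delta}.
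\end{proof}

\section{Cocycles on the holonomy Lie algebra}
\label{sec:holo}

In this section we identify the dual of $\h_r$, for $r\ge3$, with a
space of $2$-cocycles. Writing out the cocycle condition for $r=3$ and
$r=4$ then proves \eqref{eq:main}.

\subsection{Holonomy Lie algebra}
The free Lie algebra $\Lie(E_1^*)$ is graded by bracket length, and its
degree $2$ piece is $\Lambda^2(E_1^*)=E_2^*$. Let
$I_2^{\perp}\subseteq E_2^*$ be the annihilator of $I_2$, that is, the
image of the transpose of the product map $E_2\to A_2$. The
\emph{holonomy Lie algebra} of $A$ is
\[
\h=\Lie(E_1^*)/(I_2^{\perp}).
\]
In particular, $\h_1=E_1^*$ and $\h_2=E_2^*/I_2^{\perp}$.

\begin{thm}[Kohno \cite{Ko}]
\label{thm:kohno}
Let $M$ be the complement of a complex hyperplane arrangement, let
$G=\pi_1(M)$, and let $A=H^*(M,\k)$, with $\k$ of characteristic $0$.
Then $(G_r/G_{r+1})\otimes_{\mathbb Z}\k\cong\h_r$, for all $r\ge1$.
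\end{thm}

\subsection{Cocycles}
Set $W_r=\h_r^*$ and $W=\bigoplus_{r\ge1}W_r$. Give $W_r$ \emph{weight}
$r$, and write $(\Lambda^pW)_r$ for the part of $\Lambda^pW$ of total
weight $r$. We view $\Lambda^pW$ as a space of alternating $p$-forms on
$\h$, by the determinant pairing. For $w\in W$ and $c\in\Lambda^2W$,
define
\begin{align*}
dw(x,y)&=w([x,y]),\\
dc(x,y,z)&=c([x,y],z)+c([y,z],x)+c([z,x],y).
\end{align*}
Both maps preserve weight, and $dW_1=0$. Taking $c=v\wedge w$ in the
second formula gives the Leibniz rule,
\begin{equation}
\label{eq:leibniz}
d(v\wedge w)=dv\wedge w-v\wedge dw\qquad (v,w\in W).
\end{equation}

\begin{lem}
\label{lem:cocycle}
For $r\ge3$, the following sequence is exact:
\[
0\longrightarrow W_r\xrightarrow{\ d\ }(\Lambda^2W)_r
\xrightarrow{\ d\ }(\Lambda^3W)_r .
\]
\end{lem}

\begin{proof}
The first map is injective because $\h_r$ is spanned by brackets, and
the composite is zero by the Jacobi identity.

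Let $c\in(\Lambda^2W)_r$ satisfy $dc=0$. Then the bracket
\[
[(x,s),(y,t)]=([x,y],\,c(x,y))
\]
makes $\h\oplus\k$ a graded Lie algebra, with the summand $\k$ in degree
$r$. Since $r\ge3$, the form $c$ vanishes on $\h_1\times\h_1$. So the
elements $(x,0)$ with $x\in\h_1$ satisfy the defining relations of $\h$,
and $x\mapsto(x,0)$ extends from $\h_1$ to a homomorphism of graded Lie
algebras $\h\to\h\oplus\k$. Its first component is the identity, since
it is so on generators. Its second component is a linear form
$w\in W_r$. Preservation of brackets says that $w([x,y])=c(x,y)$, that
is, $c=dw$.
\end{proof}

\subsection{Computing $\phi_4$}
We now apply Lemma~\ref{lem:cocycle} twice.

\begin{thm}
\label{thm:main}
There are isomorphisms $\h_3^*\cong Z_3$ and $\h_4^*\cong\ker\Phi$,
where $\Phi$ is the map \eqref{eq:Phi}. Consequently,
\[
\dim\h_3=b'_{23},\qquad
\dim\h_4=\binom{a_2}{2}+b'_{34}-\delta_4 .
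\]
In particular, formula \eqref{eq:main} holds for every complex
hyperplane arrangement.
\end{thm}

\begin{proof}
\emph{Weights $1$ and $2$.}
We have $W_1=E_1$, and so $\Lambda W_1=E$. The map $d\colon W_2\to E_2$
is the transpose of the projection $E_2^*\to E_2^*/I_2^{\perp}$, hence
an isomorphism onto $I_2$. For $f\in I_2$, let $\hat f\in W_2$ be the
element with $d\hat f=f$. We identify $E\otimes I_2$ with the
$E$-submodule $E\wedge W_2$ of $\Lambda W$, by
$u\otimes f=u\wedge\hat f$.

\emph{Weight $3$.}
Here $(\Lambda^2W)_3=W_1\wedge W_2=E_1\otimes I_2$, and
\eqref{eq:leibniz} gives $d(e\otimes f)=-ef\in E_3$. The cocycles are
therefore the linear syzygies. By Lemma~\ref{lem:cocycle}, $d$ maps
$W_3$ isomorphically onto $Z_3$, which has dimension $b'_{23}$ by
Lemma~\ref{lem:syz}. For $z\in Z_3$, let $\hat z\in W_3$ be the element
with $d\hat z=z$.

\emph{Weight $4$.}
Here
\[
(\Lambda^2W)_4=(W_1\otimes W_3)\oplus\Lambda^2W_2
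\cong(E_1\otimes Z_3)\oplus\Lambda^2I_2,
\]
and \eqref{eq:leibniz} gives
\[
d(e\wedge\hat z)=-ez,\qquad
d(\hat f\wedge\hat g)=f\wedge\hat g-\hat f\wedge g
=f\otimes g-g\otimes f .
\]
So this differential is $\Phi$, and its image is $E_1Z_3+K$. By
Lemma~\ref{lem:cocycle}, its kernel is isomorphic to $W_4$. Using
\eqref{eq:delta} and then \eqref{eq:b34}, we find
\begin{align*}
\dim\h_4
&=\binom{a_2}{2}+n\dim Z_3-\dim(E_1Z_3+K)\\
&=\binom{a_2}{2}+n\dim Z_3-\dim E_1Z_3-\delta_4\\
&=\binom{a_2}{2}+b'_{34}-\delta_4 .
\end{align*}
For an arrangement, with $\k$ of characteristic $0$, the left side is
$\phi_4$ by Theorem~\ref{thm:kohno}.
\end{proof}

\section{Koszul syzygies and brackets}
\label{sec:brackets}

The proof of \eqref{eq:main} is complete. We close by recording what it
says about the individual terms, and by checking the formula on two
examples.

\begin{cor}
\label{cor:bracket}
The bracket $\beta\colon\Lambda^2\h_2\to\h_4$ has kernel of dimension
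$\delta_4$ and cokernel of dimension $b'_{34}$.
\end{cor}

\begin{proof}
The transpose $\beta^*$ sends $w\in W_4$ to the component of $dw$ in
$\Lambda^2W_2$. It is thus the projection $\ker\Phi\to\Lambda^2I_2$,
whose kernel is $\ker(E_1\otimes Z_3\to E_1Z_3)$. By
Lemma~\ref{lem:syz}, the cokernel of $\beta$ has dimension $b'_{34}$.
By Theorem~\ref{thm:main}, the rank of $\beta$ is then
$\binom{a_2}{2}-\delta_4$.
\end{proof}

The assertion about the cokernel is the Lie algebra form of the equality
$\theta_4=b'_{34}$ from \cite{SS2}.

\subsection{Examples}
In the first example below, the Koszul syzygy is minimal; in the second,
none is. We compare with Witt's formula for a free group,
$\phi_4(F_m)=m^2(m^2-1)/4$.

\begin{example}[Product of two pencils of $3$ lines]
Here $I=(f,g)$, where $f=u_1u_2$ and $g=v_1v_2$ for independent linear
forms $u_1,u_2,v_1,v_2$. The four elements $u_i\otimes f$ and
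$v_i\otimes g$ form a basis of $Z_3$. The linear relations among them
come from $u_1^2=u_2^2=u_1u_2+u_2u_1=0$ and the same identities for the
$v_i$, so $b'_{34}=6$. Since $g\notin(u_1,u_2)$, the syzygy
$f\otimes g-g\otimes f$ is not in $E_1Z_3$, and $\delta_4=1$. Thus
$\phi_4=1+6-1=6$, as expected from $G\cong F_2\times F_2\times\mathbb Z^2$.
\end{example}

\begin{example}[Pencil of $4$ lines]
Here $E_1=\k e_0\oplus U$ and $I_2=\Lambda^2U$, where $U$ has basis
$e_i-e_0$, $1\le i\le3$. So $a_2=3$, and
$Z_3=\ker(U\otimes\Lambda^2U\to\Lambda^3U)$ has dimension $8$. Modulo
$UZ_3$, the expression $u_1u_2\otimes u_3u_4$, with $u_i\in U$, is
alternating in $u_1,u_2$ and in $u_2,u_3,u_4$, hence in all four
arguments. Since $\Lambda^4U=0$, it follows that
$UZ_3=\Lambda^2U\otimes\Lambda^2U$. This space contains $K$, so
$\delta_4=0$. Moreover, $E_1Z_3=e_0Z_3\oplus UZ_3$ has dimension $17$,
so $b'_{34}=32-17=15$. Thus $\phi_4=3+15-0=18$, as expected from
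$G\cong F_3\times\mathbb Z$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CE}
C.~Chevalley, S.~Eilenberg,
\emph{Cohomology theory of Lie groups and Lie algebras},
Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem{Fa}
M.~Falk,
\emph{The minimal model of the complement of an arrangement of hyperplanes},
Trans. Amer. Math. Soc. \textbf{309} (1988), 543--556.

\bibitem{FL}
R.~Fr\"oberg, C.~L\"ofwall,
\emph{Koszul homology and Lie algebras with application to generic forms
and points}, Homology Homotopy Appl. \textbf{4} (2002), 227--258.

\bibitem{GL}
T.~H.~Gulliksen, G.~Levin,
\emph{Homology of local rings},
Queen's Papers in Pure and Applied Mathematics, no.~20,
Queen's University, Kingston, 1969.

\bibitem{Ko}
T.~Kohno,
\emph{On the holonomy Lie algebra and the nilpotent completion of the
fundamental group of the complement of hypersurfaces},
Nagoya Math. J. \textbf{92} (1983), 21--37.

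\bibitem{NV}
V.~C.~Nguyen, O.~Veliche,
\emph{A truncated minimal free resolution of the residue field},
arXiv:2012.05404.

\bibitem{OS}
P.~Orlik, L.~Solomon,
\emph{Combinatorics and topology of complements of hyperplanes},
Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{PS}
S.~Papadima, A.~I.~Suciu,
\emph{Chen Lie algebras},
Int. Math. Res. Not. (2004), no.~21, 1057--1086.

\bibitem{PoS}
R.~D.~Porter, A.~I.~Suciu,
\emph{Homology, lower central series, and hyperplane arrangements},
arXiv:1906.04885.

\bibitem{SS}
H.~K.~Schenck, A.~I.~Suciu,
\emph{Lower central series and free resolutions of hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{354} (2002), 3409--3433;
arXiv:math/0109070.

\bibitem{SS2}
H.~K.~Schenck, A.~I.~Suciu,
\emph{Resonance, linear syzygies, Chen groups, and the
Bernstein--Gelfand--Gelfand correspondence},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2269--2289;
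arXiv:math/0502438.

\bibitem{Sul}
D.~Sullivan,
\emph{Infinitesimal computations in topology},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
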